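# The maximal operators of translation-invariant convex bases that are bounded on BMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dafni, Gibara and Yue asked for which bases $\mathcal S$ the maximal operator $M_{\mathcal S}$ is bounded on $\mathrm{BMO}_{\mathcal S}$, and in particular whether the strong maximal operator is bounded on strong BMO. We solve the first problem for all translation-invariant bases of convex sets in $\mathbb R^n$. Boundedness is equivalent to the finiteness of a geometric crossing number $\kappa$, and for dilation-invariant bases the operator norm is comparable to $\log 2\kappa$. We also characterize boundedness from BMO to BLO, which is a strictly stronger property. The answer to the second question is negative: every nonnegative lower semicontinuous function of $n-1$ variables is uniformly close to the strong maximal function of a function with arbitrarily small strong BMO norm.

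## 1. Introduction

Write $\langle f\rangle_S$ for the mean of $f$ over $S$, and $\operatorname{osc}(f,S)=\langle|f-\langle f\rangle_S|\rangle_S$. For a family $\mathcal S$ of bounded open sets covering $\mathbb R^n$, put
$$M_{\mathcal S}f(x)=\sup_{x\in S\in\mathcal S}\langle|f|\rangle_S,\qquad \|f\|_{\mathcal S}=\sup_{S\in\mathcal S}\operatorname{osc}(f,S).$$
The space $\mathrm{BMO}_{\mathcal S}$ is defined by $\|f\|_{\mathcal S}<\infty$. The class $\mathrm{BLO}_{\mathcal S}\subset \mathrm{BMO}_{\mathcal S}$ is defined by $\sup_S(\langle f\rangle_S-\operatorname{ess\,inf}_S f)<\infty$. As usual, boundedness of a maximal operator on BMO refers to those $f$ whose maximal function is not identically infinite. Thus
$$\|M_{\mathcal S}\|=\sup\{\|M_{\mathcal S}f\|_{\mathcal S}:\ \|f\|_{\mathcal S}\le1,\ M_{\mathcal S}f\not\equiv\infty\},$$
where a function that is not locally integrable has infinite norm.

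Cubes give the classical BMO and BLO. The family $\mathcal R$ of axis-parallel boxes gives the strong maximal operator $M_s$ and strong BMO, also called little bmo.

### Previous results

For cubes, Bennett, DeVore and Sharpley [2] proved boundedness on BMO, and Bennett [1] proved boundedness from BMO to BLO.

Dafni, Gibara and Yue [5] posed the problem of determining the bases with $\|M_{\mathcal S}\|<\infty$, and singled out the case $\mathcal S=\mathcal R$. They call $\mathcal S$ *engulfing* if, for some constant $a$, every $S\in\mathcal S$ lies in some $\widetilde S\in\mathcal S$ with $|\widetilde S|\le a|S|$ and the following property. Whenever $T\in\mathcal S$ meets both $S$ and $\widetilde S^c$, some $\overline T\in\mathcal S$ with $|\overline T|\le a|T|$ contains $\widetilde S\cup T$.

They extended Bennett's theorem to engulfing bases, assuming an $L^p$ bound for $M_{\mathcal S}$ and the equivalence of the $L^1$ and $L^p$ oscillation norms. They also showed that $M_s$ maps strong BMO into a class called rectangular BLO. Karagulyan [10] proved BMO–BLO bounds for maximal kernel operators on doubling ball-bases, which are again engulfing.

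In the negative direction, Shaabani [11] showed that $M_s$ is unbounded on classical BMO. His examples do not belong to strong BMO. Dafni and Moonens [6] strengthened this in the plane. Let $e(T)$ be the ratio of the longest to the shortest side of a box $T$. For nondecreasing $\psi:[1,\infty)\to[1,\infty)$, let
$$M_\psi f(x)=\sup_{x\in T\in\mathcal R}\frac{\langle|f|\rangle_T}{\psi(e(T))}.$$
Let $\mathrm{BMO}_\varphi$ be defined by $\operatorname{osc}(f,T)\lesssim\varphi(e(T))$. They proved that $M_\psi$ maps BMO to BLO if $\psi(t)\gtrsim1+\log t$. They also proved that $M_\psi$ is unbounded from $\mathrm{BMO}_\varphi$ to BMO if $\psi(t)=o(\log\log t)$ and $\varphi(t)\gtrsim1+\sqrt{\log t}$ is concave and sublinear. Strong BMO is the case $\varphi\equiv1$, which this does not reach.

To our knowledge, the question for strong BMO has remained open, and no necessary geometric condition was known in the general problem.

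### Results

A *body* is a nonempty bounded open convex set, and $\mathcal K$ is the family of all bodies. From now on, a *basis* is a nonempty translation-invariant family $\mathcal S\subset\mathcal K$. Constants $c,C$ and implied constants depend only on $n$ unless indicated otherwise.

The width function of a body is the norm $w_K(v)=\sup_{x,y\in K}v\cdot(x-y)$. Put
$$[K:L]=\max_{v\ne0}\frac{w_K(v)}{w_L(v)},\qquad \Delta(K,L)=\max\{[K:L],[L:K]\}.$$

**Definition.** The *crossing number* $\kappa=\kappa(\mathcal S)\in[1,\infty]$ is the supremum of the integers $N$ for which there are $R,T_1,\dots,T_N\in\mathcal S$ with
$$[R:T_j]\ge N\quad\text{for all }j,\qquad \Delta(R+T_i,R+T_j)\ge2\quad\text{for }i\ne j.\tag{1}$$

So each $T_j$ is $N$ times thinner than $R$ in some direction, and the Minkowski sums $R+T_j$ are essentially different.

**Theorem A.** *Let $\mathcal S$ be a basis.*

1. *$M_{\mathcal S}$ is bounded on $\mathrm{BMO}_{\mathcal S}$ if and only if $\kappa<\infty$. More precisely, $c\log2\kappa\le\|M_{\mathcal S}\|\le(2\kappa)^C$.*
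2. *If $\mathcal S$ is invariant under all dilations $x\mapsto tx$, $t>0$, then $\|M_{\mathcal S}\|\approx\log2\kappa$.*
3. *If $\kappa=\infty$, there is a continuous $f\ge0$ in $\mathrm{BMO}_{\mathcal K}$ such that $M_{\mathcal S}f$ is locally bounded but does not belong to $\mathrm{BMO}_{\mathcal S}$.*

No $L^p$ bound, doubling condition or John–Nirenberg inequality is assumed in parts 1 and 3.

**Theorem B.** *For a basis $\mathcal S$, the operator $M_{\mathcal S}$ is bounded from $\mathrm{BMO}_{\mathcal S}$ to $\mathrm{BLO}_{\mathcal S}$ if and only if $\kappa<\infty$ and*
$$\sigma:=\sup_{R,T\in\mathcal S}\ \inf_{S\in\mathcal S}\Delta(R+T,S)<\infty.$$

For bases closed under doubling, the sufficient condition of [5] turns out to be necessary.

**Corollary C.** *Let $\mathcal S$ be a basis.*

1. *If $2S\in\mathcal S$ for all $S\in\mathcal S$, then boundedness on $\mathrm{BMO}_{\mathcal S}$, boundedness into $\mathrm{BLO}_{\mathcal S}$, and the engulfing property are equivalent.*
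2. *If $\mathcal S$ is dilation invariant, these properties hold if and only if the ratio of diameter to minimal width is bounded on $\mathcal S$.*
3. *Let $n\ge2$ and $\tau\ge10$. For the basis $\mathcal R_\tau$ of axis-parallel boxes with $e(T)\le\tau$, we have $\|M_{\mathcal R_\tau}\|\approx\log\log\tau$. For the basis of all rotations of these boxes, the norm is $\approx\log\tau$.*

In particular, $M_s$ is unbounded on strong BMO. Much more is true.

**Theorem D.** *Let $n\ge2$ and $G=\max_{1\le i\le n}g_i$, where $g_i:\mathbb R^n\to[0,\infty]$ is lower semicontinuous and independent of the $i$th variable. For every $\varepsilon>0$ there is a continuous $f\ge0$ with $\|f\|_{\mathcal K}\le\varepsilon$ and*
$$G\le M_sf\le G+\varepsilon\quad\text{everywhere.}$$
*There is also a compactly supported $f\in\mathrm{BMO}_{\mathcal K}$ such that $M_sf$ is not in classical BMO.*

For example, the strong maximal function of a strong BMO function can be infinite on an open half-space and bounded on its complement.

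We also find the exact amount of moderation needed on strong BMO.

**Corollary E.** *For $n\ge2$, $M_\psi$ is bounded from strong BMO to classical BMO if and only if $\liminf_{t\to\infty}\psi(t)/\log\log t>0$. In that case it is bounded into BLO.*

We do not treat families that lack convexity or translation invariance.

The lower bounds rest on a partition of unity made of $A_1$ weights. It combines arbitrarily many logarithmic singularities while keeping the BMO norm bounded. The relation between $A_1$ and BLO goes back to Coifman and Rochberg [3], and shifted logarithmic singularities at separated scales appear in [11]. The upper bounds rest on a covering lemma relative to a convex set, whose proof adapts Córdoba's $L^2$ argument [4].

## 2. Preliminaries

Let $B$ be the open unit ball and $DK=K-K$. We have $w_{K+L}=w_K+w_L$, and $[K:L]\le t$ if and only if $DK\subset tDL$. The quantity $[K:L]$ is submultiplicative. It is unchanged by separate translations of $K$ and $L$, and by a common invertible linear map. In particular $\kappa$ and $\sigma$ are affine invariants, as are the operator norms in Theorems A and B.

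By John's theorem [8], each body $K$ satisfies $x+E_K\subset K\subset x+nE_K$ for some $x$ and some centred open ellipsoid $E_K$. Hence $2E_K\subset DK\subset2nE_K$ and $|DK|\approx|K|$. An affine map makes $K$ *normalized*, meaning $B\subset K\subset nB$. Then $2\le w_K\le2n$ on the unit sphere.

**Lemma 1.** *Let $K,L$ be bodies.*

(a) $[K:L]\,[L:K]^{1-n}\lesssim|K|/|L|\lesssim[K:L]^n$.

(b) $|K\cap L|\lesssim|K||L|/|K+L|$.

(c) *Let $X,Y$ be independent and uniform on $K,L$. The density of $X+Y$ is $\lesssim1/|K+L|$. It is $\gtrsim1/|K+L|$ on some body $Z$ with $\Delta(Z,K+L)\lesssim1$.*

(d) *If bodies $K_i$ satisfy $\Delta(K_i,K)\le H$ and $\Delta(K_i,K_j)\ge2$ for $i\ne j$, then there are at most $(2H)^C$ of them.*

*Proof.* Diagonalize the two John ellipsoids simultaneously. After translations and a linear map, $P\subset K\subset CP$ and $Q\subset L\subset CQ$, where $P=\prod(-a_i,a_i)$ and $Q=\prod(-b_i,b_i)$. Then
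$$[K:L]\approx\max_i a_i/b_i,\qquad [L:K]^{-1}\approx\min_i a_i/b_i,\qquad |K|/|L|\approx\prod_i a_i/b_i.$$
This gives (a).

Put $\mu=\prod\min(a_i,b_i)\approx|K||L|/|K+L|$. Any translates of $CP$ and $CQ$ intersect in measure $\lesssim\mu$. This gives (b) and the upper bound in (c). Also $1_K*1_L\ge1_P*1_Q\ge\mu$ on the box $Z=\{z:|z_i|<\max(a_i,b_i)\text{ for all }i\}$, which completes (c).

For (d), normalize $K$ and write $w_{E_{K_i}}(v)^2=v\cdot Q_iv$. The symmetric matrices $Q_i$ have eigenvalues in $[(nH)^{-2},(2nH)^2]$. Split them into at most $(2H)^C$ groups of diameter at most $(nH)^{-2}$ in operator norm. Within a group, $\Delta(K_i,K_j)\le2n$. It therefore suffices to treat $H=2n$. In that case the functions $\log w_{K_i}$ on the sphere are uniformly bounded, uniformly Lipschitz, and $\log2$-separated in the supremum norm. The Arzelà–Ascoli theorem bounds their number. ∎

**Lemma 2.** *Let $H\ge2$. There is $A\in[H,H^C]$ such that every finite family $\mathcal T$ of bodies has a subfamily $\mathcal T'$ with these properties.*

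(i) *Each $T\in\mathcal T$ meets some $T'\in\mathcal T'$ with $[T:T']\le A$. Consequently $T\subset x+2A\,DT'$ for every $x\in T'$.*

(ii) *Any two distinct intersecting members $T',T''$ of $\mathcal T'$ satisfy $[T':T'']\ge H$ and $[T'':T']\ge H$.*

*Proof.* Let $A=C_1H^n$ with $C_1$ large. Go through $\mathcal T$ in order of decreasing volume. Select $T$ unless it meets a previously selected $T'$ with $[T:T']\le A$. This gives (i).

Suppose $T''$ is selected after $T'$ and meets it. Then $[T'':T']>A$. If $[T':T'']<H$, Lemma 1(a) gives $1\ge|T''|/|T'|\ge cAH^{1-n}>1$, a contradiction. ∎

We shall measure oscillation both in $L^1$ and exponentially. Let $\Phi(t)=t$ or $\Phi(t)=e^t-1$, and for a fixed $f$ define
$$\|g\|_{\Phi,K}=\inf\{s>0:\langle\Phi(|g|/s)\rangle_K\le1\},\qquad \omega(K)=\sup_x\|f-\langle f\rangle_{K+x}\|_{\Phi,K+x}.$$
We use the same norm for other probability measures. By convexity, $\langle|g|\rangle_K\le\|g\|_{\Phi,K}$, and $\|g-\langle g\rangle_K\|_{\Phi,K}\le2\|g-a\|_{\Phi,K}$ for every constant $a$. Passing to a measure that is at most $A\ge1$ times the original one multiplies the norm by at most $A$. Jensen's inequality gives
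$$|\langle f\rangle_{K'}-\langle f\rangle_K|\le\Phi^{-1}(|K|/|K'|)\,\omega(K)\qquad(K'\subset K).\tag{2}$$

**Lemma 3.**

(a) *If $x-y\in tDK$, then $|\langle f\rangle_{K+x}-\langle f\rangle_{K+y}|\lesssim(1+t)\omega(K)$.*

(b) *If $\Delta(K,L)\le H$, then $\omega(L)\le C_H\,\omega(K)$.*

(c) $\omega(K+L)\lesssim\omega(K)+\omega(L)$.

*Proof.* Normalize $K$. If $|x-y|\le1/2$, both $K+x$ and $K+y$ contain $x+\frac12B$. By (2), the two means differ by $O(\omega(K))$. Iterating proves (a).

For (b), a translate $L'$ of $L$ has volume at least $c_H$ and diameter at most $2nH$. Cover it by at most $C_H$ sets $K+x_i$ with $x_i\in L'$. By (a), on $L'$ we have
$$|f-\langle f\rangle_{K+x_1}|\le C_H\omega(K)+\sum_i|f-\langle f\rangle_{K+x_i}|1_{K+x_i}.$$
Taking $\|\cdot\|_{\Phi,L'}$ proves (b).

For (c), let $X,X'$ be uniform on $K$ and $Y,Y'$ uniform on $L$, all independent. Conditioning on $Y$, and then on $X'$, gives
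$$\|f(X+Y)-f(X'+Y)\|_\Phi\le2\omega(K),\qquad\|f(X'+Y)-f(X'+Y')\|_\Phi\le2\omega(L).$$
By the triangle and Jensen inequalities, $\|f(X+Y)-\mathbb Ef(X+Y)\|_\Phi\le2\omega(K)+2\omega(L)$. The same holds for every translate of $f$. So $\omega(Z)\lesssim\omega(K)+\omega(L)$ for the body $Z$ of Lemma 1(c). Now apply (b). ∎

Finally, $\operatorname{osc}(f,K)$ is within a factor $2$ of the mean of $|f(x)-f(y)|$ over $K\times K$. Hence the maximum or minimum of finitely many functions $f_i$ has $\mathrm{BMO}_{\mathcal K}$ norm at most $2\sum\|f_i\|_{\mathcal K}$.

## 3. The lower bound

### Weights

Let $q=|\ell|$, where $\ell$ is a nonzero affine map from $\mathbb R^n$ to a Euclidean space. For every body $K$,
$$\langle q^{-1/2}\rangle_K\lesssim(\sup\nolimits_Kq)^{-1/2}.\tag{3}$$
To see this, replace $\ell$ by a scalar component whose modulus has the same supremum on $K$. Normalize $K$ and rotate, so that $\ell=az_1+b$. Then $\sup_K|\ell|\le n(|a|+|b|)$, while $\int_{-n}^n|at+b|^{-1/2}dt\lesssim(|a|+|b|)^{-1/2}$.

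By the Jensen and Chebyshev inequalities, (3) implies
$$\|\log q\|_{\mathcal K}\lesssim1,\qquad|K\cap\{q<t\}|\lesssim(t/\sup\nolimits_Kq)^{1/2}|K|.\tag{4}$$

A *basic weight* is a function $W=\phi(q)$, where $\phi:[0,\infty)\to(0,\infty)$ is continuous and nonincreasing, and $t^{1/4}\phi(t)$ is nondecreasing. If $s=\sup_Kq$, then $W\le\phi(s)(s/q)^{1/4}$ on $K$, and $\phi(s)=\inf_KW$. So (3) gives
$$\langle W^2\rangle_K^{1/2}\le C_0\inf\nolimits_KW\qquad(K\in\mathcal K).\tag{5}$$

**Lemma 4.** *Let $W_j$ and $u_j\ge1$ be finitely or countably many basic weights with $\sum\|W_ju_j\|_\infty<\infty$. Put*
$$f=\log\frac{\sum_jW_ju_j}{\sum_jW_j},\qquad G=\sup_j\log u_j.$$
*Then $f$ is continuous, $0\le f\le G$, $\|f\|_{\mathcal K}\le C$, and $M_{\mathcal K}f\le G+C$. Moreover, for each $j$,*
$$f\ge\log u_j-\sum_{i\ne j}W_i/W_j.\tag{6}$$

*Proof.* Continuity and $0\le f\le G$ are clear. To get (6), keep only the $j$th term of the numerator and use $\log(1+t)\le t$.

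Write $f=\log P-\log Q$, where $P$ and $Q$ are the numerator and denominator. Fix $K\in\mathcal K$ and put
$$P_0=\sum_j(\inf\nolimits_KW_j)(\inf\nolimits_Ku_j),\qquad Q_0=\sum_j\inf\nolimits_KW_j.$$
On $K$ we have $P\ge P_0$ and $Q\ge Q_0$. By (5) and Cauchy–Schwarz, $\langle P\rangle_K\le C_0^2P_0$ and $\langle Q\rangle_K\le C_0Q_0$. Jensen's inequality yields
$$\langle|f-\log(P_0/Q_0)|\rangle_K\le\langle\log(P/P_0)\rangle_K+\langle\log(Q/Q_0)\rangle_K\le3\log C_0.$$
This bounds $\|f\|_{\mathcal K}$. Since $\log(P_0/Q_0)\le G(x)$ for every $x\in K$, it also gives $M_{\mathcal K}f\le G+C$. ∎

The next weights distinguish bodies of different shapes or sizes. Let $|\cdot|_U$ be the Euclidean norm with unit ball $E_U$, and put
$$\alpha=\frac1{4(n+1)},\qquad W_U(z)=|E_U|^{-\alpha}(1+|z|_U)^{-1/4}.$$

**Lemma 5.** *For all bodies $U,V$, we have $\langle W_V/W_U\rangle_{DU}\lesssim\Delta(U,V)^{-\alpha}$.*

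*Proof.* Let $\lambda_1\ge\dots\ge\lambda_n$ be the semiaxes of $E_U$ in the norm $|\cdot|_V$. Then $\Delta(U,V)\approx\max(\lambda_1,\lambda_n^{-1})$. On $DU$ we have $W_U\gtrsim|E_U|^{-\alpha}$. Since $E_U\subset DU$, (5) gives $\langle W_V\rangle_{DU}\lesssim|E_V|^{-\alpha}(1+\lambda_1)^{-1/4}$. Therefore
$$\langle W_V/W_U\rangle_{DU}\lesssim\Big(\frac{\lambda_1\cdots\lambda_n}{(1+\lambda_1)^{n+1}}\Big)^\alpha\le\Big(\frac{\lambda_n}{(1+\lambda_1)^2}\Big)^\alpha\le\min(\lambda_n,\lambda_1^{-1})^\alpha.\qquad∎$$

### The test function

**Proposition 6.** *Let $R,T_1,\dots,T_N\in\mathcal S$ satisfy (1). There are a bounded continuous $f\ge0$ with $\|f\|_{\mathcal K}\le C$ and a set $\Gamma$ such that:*

(i) $\langle M_{\mathcal S}f\rangle_R\ge c\log N-C$;

(ii) *$f=0$ and $M_{\mathcal K}f\le C$ on $\Gamma$;*

(iii) *$\Gamma$ contains arbitrarily large balls, and contains $R+y$ for some $y\in C\,DR$.*

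*Proof.* We may assume $N$ is large, since otherwise $f=0$ works. Normalize $R$, translate each $T_j$ to contain $0$, and put $U_j=R+T_j$. By (1), there are unit vectors $v_j$ with $|v_j\cdot t|\le2n/N$ for all $t\in T_j$.

By pigeonholing, there is a unit vector $v$ such that $v_j\cdot v\ge1/2$ for at least $cN$ indices. Let $m=\lfloor N^\epsilon\rfloor$, with $\epsilon=\epsilon(n)\in(0,1)$ small. Among these indices, select greedily $m$ of them such that
$$\Delta(U_i,U_j)\ge m^{2/\alpha}\qquad(i\ne j).\tag{7}$$
This is possible because, by Lemma 1(d), each choice excludes at most $(2m^{2/\alpha})^C$ indices. Relabel the selected indices $1,\dots,m$. We may assume $m\ge4n$.

Choose $a_1,\dots,a_m$ independently and uniformly in $[-n,n]$. Each $x\in R$ belongs to
$$F=\{x\in R:|v_j\cdot x-a_j|\le2n/m\text{ for some }j\le m\}$$
with probability at least $1-(1-1/m)^m\ge1/2$. Fix a choice with $|F|\ge|R|/2$. Let $f$ be given by Lemma 4 with
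$$W_j=W_{U_j},\qquad u_j(z)=\min\{m,\max(1,|v_j\cdot z-a_j|^{-1})\}^{1/4}.$$

If $x\in F$, then for some $j$ we have $u_j\ge(m/(4n))^{1/4}$ throughout $x+T_j$. This set belongs to $\mathcal S$ and contains $x$. By (6),
$$M_{\mathcal S}f(x)\ge\frac14\log\frac m{4n}-\eta(x),\qquad\text{where }\ \eta(x)=\sum_j\sum_{i\ne j}\langle W_i/W_j\rangle_{x+T_j}.$$
Since $0\in U_j$, we have $U_j\subset DU_j$. Lemma 1(c), Lemma 5 and (7) give
$$\langle\eta\rangle_R\lesssim\sum_j\sum_{i\ne j}\langle W_i/W_j\rangle_{DU_j}\lesssim m^2m^{-2}=1.$$
This proves (i).

Let $\Gamma=\{z:v_j\cdot z\ge n+1\text{ for all }j\le m\}$. All $u_j$ equal $1$ there, so Lemma 4 gives (ii). For every $r>0$, the set $\Gamma$ contains $2(r+n+1)v+rB$. This gives (iii). ∎

### The lower bound in Theorem A

Apply Lemma 3(a), with $\Phi(t)=t$, to the function $M_{\mathcal S}f$ and the sets $R$ and $R+y$ of Proposition 6. We obtain
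$$\|M_{\mathcal S}f\|_{\mathcal S}\ge c\log N-C.\tag{8}$$

We also always have $\|M_{\mathcal S}\|\ge c$. Indeed, normalize some $R\in\mathcal S$. Then $M_{\mathcal S}1_R=1$ on $R$, whereas (4) with $q(z)=|z|$ gives $M_{\mathcal S}1_R(x)\le1/2$ for $|x|\ge C$. Lemma 3(a) applies again. The two bounds together give $\|M_{\mathcal S}\|\ge c\log2\kappa$.

### Proof of Theorem A(3)

Write $M=M_{\mathcal S}$. Suppose bounded functions $f_k\ge0$ and bodies $S_k$, $k\ge1$, satisfy
$$\operatorname{osc}(Mf_k,S_k)\ge2^k\Big(k+2\sum_{i<k}\|f_i\|_\infty\Big),\qquad\langle Mf_k\rangle_{S_i}\le C\quad(i<k).\tag{9}$$
For $f=\sum2^{-k}f_k$ we have $0\le Mf-2^{-k}Mf_k\le\sum_{i\ne k}2^{-i}Mf_i$. Hence
$$\operatorname{osc}(Mf,S_k)\ge k-2C.\tag{10}$$

If $\kappa=\infty$, then Proposition 6 and (8) provide, inductively, functions $f_k$ and sets $S_k\in\mathcal S$ satisfying the first condition in (9). At each step, translate $f_k$ and $S_k$ together so that the corresponding set $\Gamma$ contains $kB\cup S_1\cup\dots\cup S_{k-1}$. The second condition in (9) follows.

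The series for $f$ is locally finite, so $f$ is continuous. Also $\|f\|_{\mathcal K}\le C$, and $Mf\le C+\sum_{i<k}\|f_i\|_\infty$ on $kB$. By (10), $Mf\notin\mathrm{BMO}_{\mathcal S}$. ∎

## 4. Proof of Theorem D

For the first assertion it suffices to find a continuous $f\ge0$ with
$$\|f\|_{\mathcal K}\le C,\qquad G-1\le M_sf\le G+C.$$
One then applies this to $G/\delta$ and takes $\delta(f+1)$, with $\delta$ small.

Write $\hat z_i$ for $z$ with its $i$th coordinate deleted. Let $\mathcal U$ consist of the constant $1$ and the basic weights
$$u(z)=\min\{e^h,\max(1,(r/|\hat z_i-a|)^{1/4})\}.$$
Here $1\le i\le n$, $a\in\mathbb Q^{n-1}$, and $r,h$ are positive rationals such that $g_i\ge h$ on $\{|\hat z_i-a|<r\}$.

Each such $u$ satisfies $\log u\le G$. Conversely, suppose $g_i(z)>h$. By lower semicontinuity, a small $r$ is admissible for all $a$ sufficiently near $\hat z_i$. If also $|a-\hat z_i|<re^{-4h}$, then $u(z)=e^h$. Thus $\sup_{u\in\mathcal U}\log u=G$.

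List $\mathcal U$ as $u_1,u_2,\dots$, with each member repeated infinitely often. Put
$$W_j(z)=\rho_j^{1/8}(\rho_j+|z|)^{-1/4},\qquad A_j=\{\rho_j/j\le|z|\le\rho_j\}.$$
On $A_j$ we have
$$W_i/W_j\le2(\rho_j/\rho_i)^{1/8}\quad(i>j),\qquad W_i/W_j\le2j^{1/4}(\rho_i/\rho_j)^{1/8}\quad(i<j).$$
Let $\rho_j\to\infty$ so fast that $\sum\|W_ju_j\|_\infty<\infty$ and $\sum_{i\ne j}W_i/W_j\le1$ on $A_j$ for every $j$. The function $f$ of Lemma 4 then satisfies $\|f\|_{\mathcal K}\le C$ and $M_sf\le G+C$. It also satisfies $f\ge\log u_j-1$ on $A_j$.

Fix $z$ and $u\in\mathcal U$, with $u$ independent of the $i$th variable. Let $Q$ be a small cube centred at $z$, and stretch it about $z$ to a box $Q_j$ whose $i$th side has length $\rho_j$. Then $|Q_j\setminus A_j|/|Q_j|\to0$. Letting $j\to\infty$ through the indices with $u_j=u$ gives
$$M_sf(z)\ge\langle\log u\rangle_Q-1.$$
Shrink $Q$ to $z$ and take the supremum over $u$. This gives $M_sf\ge G-1$.

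For the second assertion, apply the first with $G=N1_{\{z_1>0\}}$ and $\varepsilon=1$. Then $M_sf$ is bounded and has oscillation at least $N/2-1$ on $(-1,1)^n$. The functions $\min(f,\log^+(r/|z|))$ are bounded, compactly supported, and have $\mathrm{BMO}_{\mathcal K}$ norm at most $C$. As $r\to\infty$, their strong maximal functions increase to $M_sf$.

We can therefore choose such functions $f_k$ and cubes $S_k$ inductively to satisfy the first condition in (9), with $M=M_s$. At each step, dilate $f_k$ and $S_k$ together until $f_k$ is supported in $B$ and $\|f_k\|_2^2\le\min(1,|S_1|,\dots,|S_{k-1}|)$. The $L^2$ boundedness of $M_s$ [7] gives the second condition in (9). The sum $\sum2^{-k}f_k$ converges in $L^2$, has compact support, and lies in $\mathrm{BMO}_{\mathcal K}$. By (10), its strong maximal function is not in BMO. ∎

## 5. The upper bound

Assume $\kappa<\infty$. Given $R\in\mathcal S$, call $T\in\mathcal S$ *thin relative to $R$* if $[R:T]\ge\kappa+1$.

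Choose a maximal family of thin sets $T^1,\dots,T^k$ such that $\Delta(R+T^i,R+T^j)\ge2$ for $i\ne j$. By the definition of $\kappa$, we have $0\le k\le\kappa$. Thus the thin sets split into at most $\kappa$ translation-invariant *classes*, with
$$\Delta(R+T,R+T^i)<2\quad\text{for }T\text{ in class }i.\tag{11}$$

The point of the following covering lemma is the factor $|R|/u$. It transfers a density estimate on a large set, of volume about $u$, to the possibly much smaller set $R$.

**Lemma 7.** *Let $R$ be a body, $E$ a measurable set, and $u>0$. Suppose that every member $T$ of a family $\mathcal T\subset\mathcal S$ satisfies $|R+T|\ge u$ and $|T\cap E|\ge|T|/2$. Then*
$$\Big|R\cap\bigcup_{T\in\mathcal T}T\Big|\le(2\kappa)^C\,\frac{|R|}u\,|E|.$$

*Proof.* The sets are open, so by Lindelöf's theorem and monotone convergence we may assume that $\mathcal T$ is finite. Apply Lemma 2 with $H=\kappa+1$, so that $A\le(2\kappa)^C$. Call the selected sets $T_i$, and fix $x_i\in T_i$.

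Partition $F=R\cap\bigcup_{T\in\mathcal T} T$ into measurable sets $F_i\subset x_i+2A\,DT_i$, and put
$$g=\sum_i\frac{|F_i|}{|T_i|}1_{T_i}.$$
Then
$$|F|/2\le\int_Eg\le|E|^{1/2}\|g\|_2.\tag{12}$$
By Lemma 1(b),
$$\|g\|_2^2\lesssim\sum_i|F_i|\sum_{j:\,T_j\cap T_i\ne\emptyset}\frac{|F_j|}{|T_i+T_j|}.$$

Fix $i$. Each $T_j$ with $j\ne i$ in the inner sum is thin relative to $T_i$. Using the classes relative to $T_i$, and one extra group for $j=i$, split the indices into at most $\kappa+1$ groups. Each group has a body $V$ with $\Delta(T_i+T_j,V)<2$ for all its indices $j$.

For $j$ in such a group, $|T_i+T_j|\approx|V|$ and $x_j-x_i\in DT_i+DT_j$. Hence
$$F_j\subset x_i+3A\,D(T_i+T_j)\subset V^*:=x_i+6A\,DV.$$
The $F_j$ are disjoint subsets of $R$. Also $V^*\supset T_i$, so $|R+V^*|\ge u$. By Lemma 1(b), the group's contribution to the inner sum is at most
$$C\frac{|R\cap V^*|}{|V|}\lesssim\frac{|R|\,|V^*|}{|V|\,|R+V^*|}\lesssim A^n\frac{|R|}u.$$
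Therefore $\|g\|_2^2\le(2\kappa)^C|F||R|/u$. Insert this in (12). ∎

**Proposition 8.** *Let $f\ge0$ satisfy $\omega(S)\le1$ for all $S\in\mathcal S$, and suppose $M_{\mathcal S}f\not\equiv\infty$. Then $\|M_{\mathcal S}f\|_{\mathcal S}\lesssim\Lambda$. Here $\Lambda=(2\kappa)^C$, with $C$ sufficiently large, if $\Phi(t)=t$, and $\Lambda=\log2\kappa$ if $\Phi(t)=e^t-1$.*

*Proof.* Fix $R\in\mathcal S$. After translating, assume $0\in R$. For $T\in\mathcal S$ put $V_T=DR+DT$. This body contains $R$ and every translate of $T$ that meets $R$. It does not change when $T$ is translated. By Lemma 3, $\omega(V_T)+\omega(2V_T)\le C$.

Let $M_0$ be the maximal operator of the sets that are not thin relative to $R$. For $1\le i\le k$, let $M_i$ be the maximal operator of class $i$.

*Sets that are not thin.* For these, Lemma 1(a) gives $|V_T|\le(2\kappa)^C|T|$. By (2),
$$|\langle f\rangle_T-\langle f\rangle_{V_T}|\le C\Lambda\quad\text{if }T\cap R\ne\emptyset.\tag{13}$$
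Let $b_0$ be the supremum of $\langle f\rangle_{V_T}$ over these $T$. Then
$$b_0-C\Lambda\le M_0f\le b_0+C\Lambda\quad\text{on }R.\tag{14}$$
The operator $M_0$ is the same for all translates of $R$. So on each translate, $M_0f$ is either bounded or identically infinite. Since $\mathbb R^n$ is connected and $M_0f\not\equiv\infty$, we conclude that $b_0<\infty$.

*Thin sets.* For $1\le i\le k$, put $V_i=2V_{T^i}$ and $b_i=\langle f\rangle_{V_i}$. If $T$ is in class $i$ and meets $R$, then (11) gives $T\subset V_T\subset V_i$ and $|R+T|\approx|V_i|$.

If also $\langle f\rangle_T>b_i+\lambda+2$, then $f>b_i+\lambda$ on at least half of $T$, because $\operatorname{osc}(f,T)\le1$. Lemma 7 therefore gives
$$\frac{|\{x\in R:M_if>b_i+\lambda+2\}|}{|R|}\le(2\kappa)^C\,\frac{|\{z\in V_i:f>b_i+\lambda\}|}{|V_i|}.\tag{15}$$

Let $h=\max_{1\le i\le k}(M_if-b_i)_+$, with $h=0$ if $k=0$. When $\Phi(t)=t$, sum (15) over $i$ and integrate over $\lambda>0$ to get $\langle h\rangle_R\le(2\kappa)^C$. When $\Phi(t)=e^t-1$, the right side of (15) is at most $(2\kappa)^Ce^{-c\lambda}$, so
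$$|\{x\in R:h>C(\log2\kappa+s)\}|\le e^{-s}|R|\qquad(s\ge0).\tag{16}$$
In both cases $\langle h\rangle_R\lesssim\Lambda$. With $b=\max_{0\le i\le k}b_i$, it follows that
$$\langle(M_{\mathcal S}f-b)_+\rangle_R\lesssim\Lambda.\tag{17}$$

*The mean of $M_{\mathcal S}f$.* For $i\ge1$, translate $T^i$ to contain $0$. Let $X,Y$ be independent and uniform on $R,T^i$. Since $R+T^i\subset V_i$, Lemma 1(c) gives
$$\langle M_{\mathcal S}f\rangle_R\ge\mathbb Ef(X+Y)\ge b_i-C\langle|f-b_i|\rangle_{V_i}\ge b_i-C.$$
Together with (14), this yields $\langle M_{\mathcal S}f\rangle_R\ge b-C\Lambda$. By (17) and the identity $|t|=2t_+-t$, we get $\langle|M_{\mathcal S}f-b|\rangle_R\lesssim\Lambda$. ∎

### Completion of the proof of Theorem A

Replacing $f$ by $|f|$ at most doubles $\|f\|_{\mathcal S}$. So Proposition 8 with $\Phi(t)=t$ gives the upper bound in part 1.

Now let $\mathcal S$ be dilation invariant and $\|f\|_{\mathcal S}\le1$. Fix $S\in\mathcal S$ and normalize it. Every cube $Q$ satisfies $\Delta(Q,tS)\le C$ for some $t>0$. By Lemma 3(b), $f$ has classical BMO norm at most $C$ in these coordinates. The John–Nirenberg inequality [9] on $(-n,n)^n\supset S$ gives
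$$\|f-\langle f\rangle_S\|_{\Phi,S}\le C\quad\text{for }\Phi(t)=e^t-1.$$
The constant is independent of $S$. The exponential case of Proposition 8 now gives $\|M_{\mathcal S}\|\lesssim\log2\kappa$, which completes part 2. ∎

The proof gives one more estimate. For $T$ in class $i$ we have $|\langle f\rangle_{V_T}-b_i|\le C$ by (2). Combine this with (13) and (16), neither of which uses $M_{\mathcal S}f\not\equiv\infty$. For a dilation-invariant basis, $f\ge0$ with $\|f\|_{\mathcal S}\le1$, and $0\in R\in\mathcal S$, we obtain
$$\Big|\Big\{x\in R:\sup_{x\in T\in\mathcal S}\big(\langle f\rangle_T-\langle f\rangle_{V_T}\big)>C(\log2\kappa+s)\Big\}\Big|\le e^{-s}|R|\qquad(s\ge0).\tag{18}$$

## 6. Proof of Theorem B

### Sufficiency

Assume $\kappa,\sigma<\infty$, and use the proof of Proposition 8 with $\Phi(t)=t$. For $1\le i\le k$, choose $S_i\in\mathcal S$ with $\Delta(S_i,R+T^i)\le2\sigma$.

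Given $x\in R$, let $S$ be a translate of $S_i$ containing $x$. Both $S$ and $V_i$ lie in $(1+2\sigma)V_{T^i}$, and each occupies a proportion at least $c_\sigma$ of it. Lemma 3(b) and (2) give $M_{\mathcal S}f(x)\ge\langle f\rangle_S\ge b_i-C_\sigma$. With (14), this yields $\inf_RM_{\mathcal S}f\ge b-C_{\kappa,\sigma}$. Now (17) gives the BLO bound.

### Bounded overlap

**Lemma 9.** *Let $\kappa<\infty$ and $H=1000n+\kappa$. There is $m=m(n,\kappa)$ such that any family of sets $T_i\in\mathcal S$ with $[T_i:T_j]\ge H$ for all $i\ne j$ has at most $m$ members.*

*Proof.* Colour each pair $i<j$ by two labels: the class of $T_j$ relative to $T_i$, and the class of $T_i$ relative to $T_j$. There are at most $\kappa^2$ colours. If the family is large enough, Ramsey's theorem gives a monochromatic subfamily $T_1,\dots,T_r$, where $r=r(n)$ is chosen below.

For $i<j\le r$, (11) gives
$$\Delta(T_i+T_j,T_i+T_r)<4,\qquad\Delta(T_i+T_r,T_1+T_r)<4.$$
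Normalize $T_1+T_r$. Then on the unit sphere
$$1/8\le w_{T_i}+w_{T_j}\le32n\qquad(i\ne j).$$
By hypothesis, each $T_i$ has a unit vector $v_i$ with $w_{T_i}(v_i)\le32n/H$. If $r(n)$ is large enough, two of these vectors satisfy $|v_i-v_j|\le1/(1000n)$. But then
$$w_{T_i}(v_i)+w_{T_j}(v_i)\le64n/H+32n|v_i-v_j|<1/8,$$
a contradiction. ∎

Consequently, for this $H$, the subfamily selected in Lemma 2 has overlap at most $m$. Applying this to finite families of sets with $\langle|g|\rangle_T>\lambda$ gives $|\{M_{\mathcal S}g>\lambda\}|\lesssim A^nm\|g\|_1/\lambda$. Thus *boundedness on $\mathrm{BMO}_{\mathcal S}$ implies weak type $(1,1)$.*

### Necessity

Suppose $M_{\mathcal S}$ is bounded into $\mathrm{BLO}_{\mathcal S}$. By Theorem A, $\kappa<\infty$. Let $m$ and $A$ be as above. They depend only on $n$ and $\kappa$.

Suppose that $\sigma=\infty$. Fix a large $N$, and let $\delta>0$ be sufficiently small in terms of $N,n,\kappa$. Choose $R,T\in\mathcal S$ with $\Delta(R+T,S)\ge2n/\delta$ for all $S\in\mathcal S$. After a linear map and translations, $2\le w_{R+T}\le2n$ on the sphere and $0\in R\cap T$. In particular, $R+T\subset2nB$ and $|R+T|\gtrsim1$.

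Each $S\in\mathcal S$ is now either *flat*, meaning that $w_S(v)\le\delta$ for some unit vector $v$, or has diameter at least $4n/\delta$.

We claim that there are unit vectors $v_1,\dots,v_m$ such that
$$\min_iw_S(v_i)\le A\delta\quad\text{for every flat }S\in\mathcal S.\tag{19}$$
For finitely many flat sets, translate them all to contain $0$ and apply Lemmas 2 and 9. At most $m$ sets are selected, and directions in which they have width at most $\delta$ satisfy (19). For each $S$, condition (19) defines a closed subset of the product of $m$ unit spheres. The claim follows by compactness.

Define
$$f(z)=\min\Big\{N,\ \log^+\frac{2ne^N}{|z|},\ \min_{i\le m}\log^+\frac{|v_i\cdot z|}{2A\delta}\Big\}.$$
By (4), $\|f\|_{\mathcal K}\le Cm$.

Let $|x|<A\delta$ and $x\in S\in\mathcal S$. If $S$ is flat, then $f=0$ on $S$ by (19). Otherwise $\sup_S|z|\ge1/\delta$, and (4) gives $\langle f\rangle_S\le CN(e^N\delta)^{1/2}\le1$. Hence $\operatorname{ess\,inf}_RM_{\mathcal S}f\le1$.

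On the other hand, $f=N$ on $2nB$ outside the $m$ slabs $\{|v_i\cdot z|<2A\delta e^N\}$. Let $X,Y$ be independent and uniform on $R,T$. Lemma 1(c) gives
$$\langle M_{\mathcal S}f\rangle_R\ge\mathbb Ef(X+Y)\ge N(1-CmA\delta e^N)\ge N-1.$$
So the BLO norm of $M_{\mathcal S}f$ is at least $N-2$, while $\|f\|_{\mathcal S}\le Cm$. Since $N$ is arbitrary, this is a contradiction. ∎

## 7. The corollaries and two examples

### Proof of Corollary C

We first observe that
$$[R:T]\ge N4^N,\quad[T:R]\ge1,\quad R,4T,\dots,4^NT\in\mathcal S\quad\Longrightarrow\quad\kappa\ge N.\tag{20}$$
Indeed, take $T_j=4^jT$. Then $[R:T_j]\ge N$. In a direction where $w_T\ge w_R$, we have $w_{R+T_j}/w_{R+T_i}\ge4^j/(4^i+1)\ge2$ for $j>i$.

*Part 1.* We show that each of the three properties is equivalent to
$$H:=\sup_{R,T\in\mathcal S}\min\{[R:T],[T:R]\}<\infty.\tag{21}$$

By Theorem A and (20), boundedness on $\mathrm{BMO}_{\mathcal S}$ implies (21). Conversely, (21) gives $\sigma\le1+H$. If (1) holds with $N>H$, then (21) also gives $\Delta(R+T_j,R)\le1+H$, so Lemma 1(d) bounds $N$. By Theorem B, $M_{\mathcal S}$ is then bounded into $\mathrm{BLO}_{\mathcal S}$, and hence on $\mathrm{BMO}_{\mathcal S}$.

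Suppose $\mathcal S$ is engulfing. By Lemma 1(a), $K\subset K'$ and $|K'|\le a|K|$ imply $[K':K]\le Ca$. Translate $R,T\in\mathcal S$ so that they meet. Either $T\subset\widetilde R$, and then $[T:R]\le Ca$, or $R\subset\overline T$, and then $[R:T]\le Ca$. So (21) holds. This implication does not use doubling.

Now assume (21). By John's theorem and closure under doubling, for each $S\in\mathcal S$ and $t\ge1$ there is a homothetic copy $S^{(t)}\in\mathcal S$, of ratio at most $Ct$, that contains $S+tDS$. Take $\widetilde S=S^{(H)}$. If $T$ meets both $S$ and $\widetilde S^c$, then $[T:S]>H$, so $[S:T]\le H$. Hence $[\widetilde S:T]\le CH^2$, and $\overline T=T^{(CH^2)}$ contains $\widetilde S\cup T$. Thus $\mathcal S$ is engulfing.

*Part 2.* Dilating $T$ shows that $H^2=\sup_{R,T}[R:T][T:R]$. By submultiplicativity, this is finite exactly when $\sup_T[B:T][T:B]$ is finite. The last product is the ratio of the diameter of $T$ to its minimal width.

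*Part 3.* By Theorem A(2), it suffices to estimate $\kappa$. For the lower bounds we may assume $\tau$ is large.

For $\mathcal R_\tau$, let $R$ be the unit cube and let $T_j$ have sides
$$4^j,\ \tau^{-1/2},\ 1,\dots,1,\qquad1\le j\le N=\lfloor\log_4\sqrt\tau\rfloor.\tag{22}$$
These sets satisfy (1), so $\kappa\gtrsim\log\tau$.

Conversely, take any configuration (1) in $\mathcal R_\tau$, scaled so that the longest side of $R$ is $1$. Each $T_j$ has a side of length at most $1$, so all sides of $R+T_j$ lie in $[1/\tau,1+\tau]$. Two axis-parallel boxes whose corresponding sides lie in the same dyadic intervals $[2^l,2^{l+1})$ have $\Delta<2$. Thus $\kappa\lesssim(\log\tau)^n$.

For rotated boxes, $[R:T][T:R]\lesssim\tau^2$. So (1) implies $\Delta(R+T_j,R)\lesssim\tau^2$, and Lemma 1(d) gives $\kappa\le\tau^C$.

For the lower bound, put $\ell=\sqrt\tau$. In a fixed plane, choose $N=\lfloor c\ell\rfloor$ unit vectors $\theta_j$ whose pairwise angles have sine at least $4n/\ell$. Let $R$ be the unit cube, and let $T_j$ have one side of length $\ell$ in direction $\theta_j$ and all other sides of length $1/\ell$. Then $[R:T_j]\ge\ell\ge N$. If $v$ is a unit vector in the plane orthogonal to $\theta_i$, then $w_{R+T_i}(v)\le2n$, while $w_{R+T_j}(v)\ge4n$ for $j\ne i$. Thus $\kappa\gtrsim\sqrt\tau$. ∎

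### Proof of Corollary E

Apply Proposition 6 to the configuration (22). We have $M_\psi f\ge M_{\mathcal R_\tau}f/\psi(\tau)$ everywhere, and $M_\psi f\le C$ on the nearby cube $R+y$. Lemma 3(a) gives
$$\|M_\psi f\|_{\mathrm{BMO}}\ge c\,\frac{\log\log\tau}{\psi(\tau)}-C,\qquad\text{while }\ \|f\|_{\mathcal R}\le C.$$
This proves necessity.

For sufficiency, let $f\ge0$ with $\|f\|_{\mathcal R}\le1$. Let $R$ be a cube, which we may assume contains $0$. For $k\ge1$ put $\tau_k=\exp(e^k)$, and let $\Theta_k$ be the positive part of the supremum in (18) for the basis $\mathcal R_{\tau_k}$. Since $\log2\kappa(\mathcal R_{\tau_k})\lesssim k$, (18) gives
$$|\{x\in R:\Theta_k>Ck(1+s)\}|\le e^{-ks}|R|.$$
Summing over $k$ and integrating over $s\ge1$ shows that $\Theta=\sup_k\Theta_k/k$ satisfies $\langle\Theta\rangle_R\le C$.

Let $x\in R\cap T$ with $T\in\mathcal R$, and let $k\ge1$ be least with $e(T)\le\tau_k$. The hypothesis gives $\psi(e(T))\ge c_\psi k$. Since $R$ is a cube, the box $V_T\supset R$ satisfies $e(V_T)\le e(T)$. Therefore
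$$\frac{\langle f\rangle_T}{\psi(e(T))}\le\frac{\langle f\rangle_{V_T}}{\psi(e(V_T))}+\frac{\Theta(x)}{c_\psi}\le\inf_RM_\psi f+\frac{\Theta(x)}{c_\psi}.$$
So $\langle M_\psi f\rangle_R\le\inf_RM_\psi f+C/c_\psi$ for every cube $R$. If $M_\psi f$ is finite at one point, it is thus locally integrable and lies in BLO, with norm at most $C/c_\psi$. ∎

### Two examples in the plane

*Weak type $(1,1)$ does not imply boundedness on BMO.* Let $\mathcal S$ consist of the axis-parallel squares and the $t\times t^2$ rectangles, $t>0$. Each of the two families is nested up to translation, so Vitali's lemma gives weak type $(1,1)$. Apply (20) with $R$ a $t\times t^2$ rectangle and $T$ a square of side $t^2$, and let $t\to0$. This gives $\kappa=\infty$.

*Boundedness on BMO does not imply boundedness into BLO.* Let $a_k=(k!)^{-2}$ for $k\ge2$. Let $\mathcal S$ consist of the axis-parallel rectangles of dimensions $a_k\times(a_k/k)$ and $(a_k/k)\times a_k$, which we call generation $k$.

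If $[R:T]\ge2$, then either $T$ is the other rectangle of the same generation, or a translate of $T$ lies in $R$. In the second case $w_R<w_{R+T}\le2w_R$ on the sphere, so any two such sums have $\Delta<2$. Hence $\kappa\le2$.

The sum of the two rectangles of generation $k$ is a square $Q_k$ of side at most $2a_k$. A rectangle $S$ of generation $j$ satisfies $\Delta(S,Q_k)\ge\max\{\sqrt j,\,a_j/(2a_k)\}$. The infimum of this over $j$ tends to infinity with $k$, so $\sigma=\infty$. For this basis the Bennett–DeVore–Sharpley theorem holds and Bennett's theorem fails.
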